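\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\be}{\mathbf e}

\title{Every algebraic integer with all conjugates in $(-2d,2d)$\\
is an eigenvalue of a lattice animal in $\Z^d$, $d\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An eigenvalue of a finite subgraph of $\Z^d$ is an algebraic integer whose conjugates all lie in $(-2d,2d)$. For $d=1$ the converse is Kronecker's theorem of 1857. We prove the converse in every dimension $d\ge3$, with a subgraph that is connected and induced. It follows that these numbers are exactly the atoms of the limiting spectrum of site or bond percolation on $\Z^d$, for any parameter $0<p<1$. This determines the jumps of the integrated density of states in quantum percolation, and is the lattice counterpart of Salez's theorem on sparse Erd\H os--R\'enyi graphs. The case $d=2$ is left open.
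\end{abstract}

\section{Introduction}

For a finite graph $G$, write $A_G$ for its adjacency matrix and $\Phi_G(x)=\det(x-A_G)$. We identify a finite set $S\subset\Z^d$ with the subgraph that it induces in the nearest-neighbour lattice, and call it a \emph{lattice animal} if it is connected. Let
\[
\A_d:=\{\text{algebraic integers whose conjugates all lie in }(-2d,2d)\}.
\]
The eigenvalues of a finite subgraph $G$ of $\Z^d$ belong to $\A_d$. Indeed, $\Phi_G$ is monic with integer coefficients, and its roots lie in $(-2d,2d)$ because the degrees are at most $2d$ and no component is $2d$-regular.

Kronecker \cite{kronecker} proved that $\A_1$ consists of the numbers $2\cos\pi r$ with $r\in\Q\cap(0,1)$, which are the eigenvalues of paths. In dimension one there is thus no further restriction. Nor is there one when the geometry is dropped altogether. Estes \cite{estes}, answering a question of Hoffman \cite{hoffman}, realized every totally real algebraic integer as a graph eigenvalue (see also \cite{bass}), and Salez \cite{salez} showed that trees suffice. Salez's argument adds up many branches at one vertex. This cannot be done in a fixed lattice, where degrees are bounded and balls grow polynomially, however large the algebraic degree of the eigenvalue may be. Our result is that, from dimension three on, the lattice nevertheless imposes no condition besides the obvious one.

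\begin{thm}\label{th}
Let $d\ge3$. Every element of $\A_d$ is an eigenvalue of some lattice animal in $\Z^d$.
\end{thm}

Salez used his theorem to find the atoms of the limiting spectrum of sparse Erd\H os--R\'enyi graphs, a problem of Ben Arous. The same problem arises for \emph{quantum percolation}, the study of the adjacency operator of percolation on $\Z^d$, which goes back to de Gennes, Lafore and Millot \cite{degennes}. Keep each site (or each bond) independently with probability $p$. The empirical spectral distribution of the resulting graph in a growing box converges to a deterministic measure $\nu_p$, the density of states. Kirkpatrick and Eggarter \cite{KE} discovered finitely supported eigenfunctions on the infinite cluster, and Chayes, Chayes, Franz, Sethna and Trugman \cite{chayes} argued that they produce a dense set of atoms. Veseli\'c \cite{veselic} proved that the atoms are the eigenvalues of finite clusters, and hence form a dense set of algebraic integers. (For the continuous part, see \cite{BSV}.) To our knowledge, it was not known in any dimension $d\ge2$ which algebraic integers occur.

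\begin{cor}\label{co:atoms}
Let $d\ge3$ and $0<p<1$. For both site and bond percolation on $\Z^d$, the set of atoms of $\nu_p$ is $\A_d$. For supercritical site percolation, $\A_d$ is also almost surely the set of eigenvalues of the infinite cluster that have a finitely supported eigenfunction.
\end{cor}

For sites, both sets are identified in \cite[Theorem 2.3]{veselic} with the set of eigenvalues of finite subsets of $\Z^d$, so Theorem \ref{th} applies. For bonds, each animal containing the origin is the cluster of the origin with positive probability, so its eigenvalues are atoms. Conversely, the mass of an atom is the limit of its masses in finite boxes (\cite{ATV}, see \cite[Theorem 1]{salez2}), so each atom is an eigenvalue of a finite subgraph.

Several eigenvalues can be prescribed at once, with multiplicities. See \cite{LSG} for this question without geometric constraints.

\begin{cor}\label{co:poly}
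Let $d\ge3$. A monic polynomial in $\Z[x]$ divides the characteristic polynomial of a lattice animal in $\Z^d$ if and only if all its roots lie in $(-2d,2d)$.
\end{cor}

This follows by the mirror construction of \cite{KE,chayes}. Take an animal $S_j$ for each irreducible factor, counted with multiplicity. Translate these animals far apart, so that the minimum of the first coordinate on each of them is $1$. Add their reflections in the hyperplane $\{0\}\times\Z^{d-1}$, and a large box of that hyperplane. The resulting set is connected, and its adjacency matrix acts as $\bigoplus_jA_{S_j}$ on the functions that are odd under the reflection.

Our construction uses the third dimension to let paths cross. We do not know whether Theorem \ref{th} holds for $d=2$.

\section{Outline of the proof}

Fix $d\ge3$ and $\lambda\in\A_d$. Since an eigenvalue of a graph is an eigenvalue of one of its components, it suffices to derive a contradiction from the assumption
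\begin{equation}\label{hyp}
\Phi_S(\lambda)\neq0\quad\text{for every finite }S\subset\Z^d,
\end{equation}
which is in force from now on. The lattice is bipartite, so $\Phi_S(-x)=(-1)^{|S|}\Phi_S(x)$. Hence (\ref{hyp}) also holds for the non-negative square roots $x_1>\dots>x_n$ of the conjugates of $\lambda^2$. None of these is $0$ or $2$, which are eigenvalues of a point and of a square, and $x_1>2$ by Kronecker's theorem. We may replace $\lambda$ by $x_1$. Let $K=\Q(\lambda^2)$, and let $\sigma_1,\dots,\sigma_n\colon K\to\R$ be the embeddings given by $\sigma_i(\lambda^2)=x_i^2$.

The \emph{Green function} of a graph $S$ with root $o$ is
\[
g_S(x):=(x-A_S)^{-1}(o,o)=\frac{\Phi_{S\setminus o}(x)}{\Phi_S(x)}.
\]
If $S\subset\Z^d$, it is an odd function of $x$, finite and non-zero at each $x_i$. When $S$ is obtained by joining $o$ to the roots of disjoint graphs $S_1,\dots,S_k$, we have the classical recursion on which \cite{salez} also rests:
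\begin{equation}\label{rec}
g_S(x)=\frac1{x-g_{S_1}(x)-\dots-g_{S_k}(x)}.
\end{equation}

We shall contradict (\ref{hyp}) with a set made of three kinds of parts.
\begin{itemize}
\item A \emph{column} is a finite subset of $\Z^d$, rooted at the origin, whose other points have negative third coordinate. Its \emph{width} is the largest absolute value taken on it by the remaining $d-1$ coordinates.
\item A \emph{network} is a symmetric matrix $H$, indexed by a finite set $V$, with zero diagonal and entries in $\{0,\pm1,\pm\sqrt2\}$, such that $\sum_vH_{uv}^2=4$ for all $u$. It is \emph{$c$-local} if there is a map $\pi\colon V\to\Z^2$, with fibres of size at most $c$, such that $\|\pi(u)-\pi(v)\|_\infty\le1$ whenever $H_{uv}\ne0$. We define $c$-local graphs in the same way.
\item A \emph{wire} is a path with $\ell$ edges, where $\ell$ is a large even integer.
\end{itemize}
Let $P_k$ be the characteristic polynomial of the path with $k$ vertices. Thus $P_{-1}=0$, $P_0=1$ and $P_{k+1}=xP_k-P_{k-1}$. A network can be unfolded into a $4$-regular graph, and replacing the edges of that graph by wires changes the spectral parameter from $\lambda$ to
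\begin{equation}\label{mu}
\mu:=\lambda P_{\ell-1}(\lambda)-4P_{\ell-2}(\lambda)\in\Z[\lambda^2].
\end{equation}

Let $L$ be a large parameter. In Step 1 we show that a column of bounded width with $O(L)$ vertices can be tuned to any real value, with precision $e^{-L}$, at one chosen $x_i$. In Step 2 we show that a local graph, with wires for edges and with such columns attached, fits into $\Z^d$. Step 3 is the core of the proof. It constructs local networks whose resolvent at $\mu$, restricted to $n+1$ vertices, ranges over a lattice of symmetric matrices over $K$. In each embedding, this lattice is only available in a window of size $e^{-O(L)}$, but its mesh is exponentially small in $L^2$. The resolvents have a common denominator because each of these networks is orthogonally similar to a union of equal cycles. In Step 4 we attach one column for each $x_i$. This gives an approximate eigenvector in all embeddings at once, and the lattice is fine enough to make it exact by rounding.

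Section \ref{prelim} collects the arithmetic that we need, and Section \ref{proof} carries out the four steps.

\section{Algebraic preliminaries}\label{prelim}

We first record some standard facts.

\begin{lemma}\label{lm:basic}
Let $\xi$ be an algebraic integer that generates $K$, and let $\cO=\Z[\xi]$.
\begin{enumerate}
\item[(a)] The ring $\cO$ has finite index in the ring of integers of $K$. Its image under $(\sigma_1,\dots,\sigma_n)$ is a lattice in $\R^n$, so it comes within bounded distance of every point.
\item[(b)] Let $\alpha$ and $\alpha'\ne0$ be algebraic integers of $\Q(\lambda)$ whose conjugates have modulus at most $R\ge1$. Then the conjugates of $\alpha/\alpha'$ have modulus at most $R^{2n}$, and $q\alpha/\alpha'$ is an algebraic integer for some positive integer $q\le R^{2n}$.
\end{enumerate}
\end{lemma}

In (b) one takes for $q$ the absolute value of the norm of $\alpha'$, so that $\pm q/\alpha'$ is a product of at most $2n-1$ conjugates of $\alpha'$. The next lemma selects the length of the wires.

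\begin{lemma}\label{lm:length}
There are arbitrarily large even $\ell$ for which $\xi:=\mu^2/2-2$ is an algebraic integer, generates $K$, and satisfies $\sigma_i\xi>2$ for all $i$.
\end{lemma}

\begin{proof}
The recursion for $P_k(\lambda)$ is invertible, so this sequence is purely periodic in the finite ring $\Z[\lambda]/2\Z[\lambda]$. Take for $\ell$ an even multiple of the period. Then $P_{\ell-1}(\lambda)\in2\Z[\lambda]$, so $\mu/2$ and $\xi$ are algebraic integers. Write $x_i=z_i+z_i^{-1}$, where $z_i>1$ if $x_i>2$ and $|z_i|=1$ if $x_i<2$. From $P_{k-1}(x_i)=(z_i^k-z_i^{-k})/(z_i-z_i^{-1})$ we get
\[
\sigma_i\mu=\frac{(z_i^2-3)z_i^{\ell}+(3z_i^2-1)z_i^{-\ell}}{z_i^2-1}.
\]
Here $z_i^2\ne3$, since $16/3$ is not an algebraic integer. So if $x_i>2$, then $|\sigma_i\mu|$ is asymptotic to a positive multiple of $z_i^\ell$. By Dirichlet's approximation theorem, there are arbitrarily large admissible $\ell$ for which $z_i^\ell$ is close to $1$, and hence $\sigma_i\mu\in(3,5)$, for all $i$ with $x_i<2$. For large such $\ell$ we have $|\sigma_i\mu|>3$ for all $i$, so $\sigma_i\xi>2$. Moreover $|\sigma_1\mu|>|\sigma_i\mu|$ for $i\neq1$, because $x_1$ is the largest of the $x_i$ and exceeds $2$. Thus no other embedding agrees with $\sigma_1$ on $\Q(\xi)$, which means that $\Q(\xi)=K$.
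\end{proof}

Given such an $\ell$, put $\cO=\Z[\xi]$ and write $\sigma_i\xi=\zeta_i+\zeta_i^{-1}$ with $\zeta_i>1$. The $\zeta_i$ are distinct. Define $T_j\in\cO$ by $T_0=2$, $T_1=\xi$ and $T_{j+1}=\xi T_j-T_{j-1}$, so that
\[
\sigma_iT_j=\zeta_i^j+\zeta_i^{-j}.
\]
These numbers serve as a numeration system for $\cO$.

\begin{lemma}\label{lm:digits}
There is a constant $C$ such that the following holds for all large integers $L$ and all $m\ge1$. If $y\in\cO$ satisfies $|\sigma_iy|\le\zeta_i^{mL}$ for all $i$, then
\[
2y=\sum_{k=0}^{m-1}\sum_{t=0}^{n-1}p_{k,t}\,T_{kL+t}\qquad\text{with }p_{k,t}\in\Z,\quad|p_{k,t}|\le e^{CL}.
\]
\end{lemma}

\begin{proof}
The $n\times n$ matrix $\Lambda_j=(\zeta_i^{-j}\sigma_iT_{j+t})_{i,t}$ tends to the invertible Vandermonde matrix $(\zeta_i^t)$ as $j\to\infty$. So for some $R\ge1$ and all large $j$, both $\Lambda_j$ and $\Lambda_j^{-1}$ have norm at most $R$ on $(\R^n,\|\cdot\|_\infty)$. Suppose that $|\sigma_iy|\le R\zeta_i^{j+L}$ for all $i$. Then $(\zeta_i^{-j}\sigma_iy)_i=\Lambda_ja$ with $\|a\|_\infty\le R^2\max_i\zeta_i^L$. Rounding each $a_t$ to an integer $p_t$ gives
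\[
\Big|\sigma_i\Big(y-\sum_tp_tT_{j+t}\Big)\Big|\le R\zeta_i^j\qquad(1\le i\le n).
\]
Apply this successively with $j=(m-1)L,\dots,2L,L$. The remainder is an element of $\cO$ whose conjugates are at most $R\max_i\zeta_i^L$ in modulus. Its coordinates in the $\Z$-basis $T_0/2,T_1,\dots,T_{n-1}$ of $\cO$ are therefore at most $e^{O(L)}$. It remains to multiply by $2$.
\end{proof}

The digits will be stored in an orthogonal matrix. Call \emph{layer} an orthogonal matrix $U$ with entries in $\{0,\pm1,\pm1/\sqrt2\}$ such that $U_{rr'}=0$ when $|r-r'|>6$. The identity is a layer, and so is a direct sum of layers. We write $\delta_r$ for coordinate vectors. The parity descent in the next proof is borrowed from the exact synthesis of quantum circuits \cite{GS,AGR}.

\begin{lemma}\label{lm:circuit}
Let $M$ be a power of $2$, let $s\ge1$, and let $p_1,\dots,p_M$ be integers with $|p_k|\le2^{s-1}$. There is a product $Q$ of $M+2s$ layers of size $6M$ such that the unit vector $u=Q\delta_1$ satisfies
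\[
u_{6k-5}\,u_{6k-4}=\frac{p_k}{2^{s+1}M}\qquad(1\le k\le M).
\]
\end{lemma}

\begin{proof}
We use the Hadamard map $(y,y')\mapsto(y+y',y-y')/\sqrt2$ on pairs of coordinates. First, $M-1$ layers take $\delta_1$ to $M^{-1/2}\sum_k\delta_{6k-5}$. Indeed, if $M\ge2$, one Hadamard map produces $(\delta_1+\delta_7)/\sqrt2$, and $M/2-1$ transpositions move the second term to $\delta_{3M+1}$. By induction, the two halves are then treated simultaneously with $M/2-1$ more layers.

Second, if $a\in\Z^6$ and $\|a\|^2=2^t$, then $t+1$ layers of size $6$ take $\delta_1$ to $a/\|a\|$. For $t=0$, use a signed permutation. For $t\ge1$, the number of odd entries of $a$ is even, so the entries can be split into three pairs of equal parity. The Hadamard maps on these pairs form an involutive layer that sends $a$ to $\sqrt2a'$, with $a'\in\Z^6$ and $\|a'\|^2=2^{t-1}$. The claim follows by induction.

By the four-square theorem, $(p_k,2^{s-1})$ can be completed to a vector $a\in\Z^6$ with $\|a\|^2=2^{2s}$. Applying the corresponding $2s+1$ layers to the $k$th block of six coordinates, for all $k$ simultaneously, gives the result.
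\end{proof}

\section{Proof}\label{proof}

We begin with three observations. First, a network $H$ on $V$ unfolds into an ordinary graph, by a device similar to those of \cite{JW,CGW}. Define subsets of $\Z/8\Z$ by
\[
J(0)=\emptyset,\quad J(1)=\{0\},\quad J(-1)=\{4\},\quad J(\sqrt2)=\{\pm1\},\quad J(-\sqrt2)=\{\pm3\}.
\]
Let $\Gamma(H)$ be the graph on $V\times\Z/8\Z$ in which $(u,k)$ and $(v,k')$ are adjacent when $k'-k\in J(H_{uv})$. It is simple, it is $4$-regular because $|J(t)|=t^2$, and it is $8c$-local if $H$ is $c$-local. For $\psi\in\R^V$, put $\tilde\psi(u,k)=\psi(u)\cos(\pi k/4)$. Since $\sum_{j\in J(t)}\cos(\pi(k+j)/4)=t\cos(\pi k/4)$, we have
\begin{equation}\label{lift}
A_{\Gamma(H)}\tilde\psi=\widetilde{H\psi}.
\end{equation}

Second, wires and columns can be eliminated from the eigenvalue equation. Put $\kappa=P_{\ell-1}(\lambda)$, which is non-zero by (\ref{hyp}). Given distinct $o_0,\dots,o_n\in V$ and columns $S_1,\dots,S_n$, form a graph $G$ from $\Gamma(H)$ as follows. Replace each edge by a wire. For $1\le a\le n$ and each $k$, join $(o_a,k)$ to the root of a new copy of $S_a$. Finally delete the eight vertices $(o_0,k)$. We claim that $\lambda$ is an eigenvalue of $G$ as soon as some non-zero $\psi\in\R^V$ satisfies
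\begin{equation}\label{goal}
\psi(o_0)=0,\qquad
\big((\mu-H)\psi\big)(u)=
\begin{cases}
\kappa\, g_{S_a}(\lambda)\,\psi(o_a)&\text{if }u=o_a,\ 1\le a\le n,\\
0&\text{if }u\notin\{o_0,\dots,o_n\}.
\end{cases}
\end{equation}
Indeed, extend $\tilde\psi$ to the wire from $y$ to $y'$ by giving the vertex at distance $t$ from $y$ the value $\big(P_{\ell-1-t}(\lambda)\tilde\psi(y)+P_{t-1}(\lambda)\tilde\psi(y')\big)/\kappa$. On a column $S$ attached to $y$, use the function $\tilde\psi(y)(\lambda-A_S)^{-1}\delta_o$. The eigenvalue equation then holds inside wires and columns. At a vertex $y$ of $\Gamma(H)$, after multiplication by $\kappa$, it reads
\[
\mu\tilde\psi(y)-(A_{\Gamma(H)}\tilde\psi)(y)=\kappa\, g_S(\lambda)\tilde\psi(y),
\]
with right-hand side $0$ if $y$ carries no column. By (\ref{lift}) and (\ref{goal}), this holds except possibly at the deleted vertices, where $\tilde\psi$ vanishes. The claim follows.

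Third, let $\ell$ be as in Lemma \ref{lm:length}, so that $\mu^2>8$, and let $A$ be the adjacency matrix of a cycle of length $4N$. For vertices $u,v$ at distance $2(N-j)$, where $0\le j\le N$,
\begin{equation}\label{cycle}
(\mu-\sqrt2A)^{-1}(u,v)=\frac{T_j}{D},\qquad D:=\mu(\xi-2)P_{N-1}(\xi).
\end{equation}
To see this, write $\mu=\sqrt2(z+z^{-1})$, so that $\xi=z^2+z^{-2}$. The matrix $\mu-\sqrt2A$ sends the function $t\mapsto z^{2N-t}+z^{t-2N}$, $0\le t<4N$, to $\sqrt2(z-z^{-1})(z^{2N}-z^{-2N})\delta_0=D\delta_0$. Note that $D$ is an algebraic integer of $K$, and that
\begin{equation}\label{tau}
\sigma_iD=\tau_i(\zeta_i^N-\zeta_i^{-N}),\qquad\text{where }\tau_i:=\frac{\zeta_i-1}{\zeta_i+1}\,\sigma_i\mu\neq0.
\end{equation}

\section*{Step 1: columns can be tuned at one conjugate}

This is where the hypothesis $x_i<2d$ enters.

\begin{prop}\label{pr:tune}
There is an integer $w$ with the following property. For each $i$, each $\theta\in\R$ and each $\varepsilon\in(0,\frac12)$, some column $S$ of width at most $w$ satisfies
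\[
|g_S(x_i)-\theta|\le\varepsilon\qquad\text{and}\qquad|S|\le C\log(1/\varepsilon),
\]
where $C$ does not depend on $\varepsilon$.
\end{prop}

\begin{proof}
Fix $x=x_i$. We first produce a dense set of values, without regard to size. Among the non-empty finite sets $\Omega\subset\Z^{d-1}$ whose largest eigenvalue exceeds $x-2$, choose one that is minimal for inclusion. Such sets exist, since the largest eigenvalue of a growing box tends to $2d-2$. By minimality $\Omega$ is connected, and we may assume that $0\in\Omega$. Let $\rho_1\ge\rho_2\ge\cdots$ be its eigenvalues, with orthonormal eigenvectors $\phi_k$ and $\phi_1>0$. We claim that
\begin{equation}\label{mode}
0<x-\rho_1<2\qquad\text{and}\qquad x-\rho_k\ge2\quad(k\ge2).
\end{equation}
This is clear if $|\Omega|=1$. Otherwise, pick $v\in\Omega$ with $\phi_1(v)^2\le1/|\Omega|$. The eigenvalues of $\Omega\setminus v$ are at most $x-2$, so $\rho_2\le x-2$ by interlacing. The Rayleigh quotient of $\phi_1$ restricted to $\Omega\setminus v$ gives
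\[
x-2\ \ge\ \rho_1\,\frac{1-2\phi_1(v)^2}{1-\phi_1(v)^2}\ \ge\ \rho_1-\frac{\rho_1}{|\Omega|-1}\ \ge\ \rho_1-1,
\]
which proves (\ref{mode}). The bar $\{2,\dots,m+1\}\times\Omega$, rooted at $2\be_1$, has Green function
\[
\sum_k\phi_k(0)^2\,\frac{P_{m-1}(x-\rho_k)}{P_m(x-\rho_k)}.
\]
The terms with $k\ge2$ converge as $m\to\infty$. Write $x-\rho_1=2\cos\eta$. Then $\eta/\pi$ is irrational, for otherwise $x$ would be an eigenvalue of some bar, contrary to (\ref{hyp}). The quotient in the first term equals $\cos\eta-\sin\eta\cot((m+1)\eta)$, so every real number is one of its limit points. Hence the Green functions of the bars are dense in $\R$. Adding the new root $\be_1$ to each bar, we obtain \emph{branches} whose Green functions at $x$ form a dense set $\mathcal B\subset\R$, by (\ref{rec}).

Fix $h\ge1$ with $\Omega\subset(-h,h)^{d-1}$. A \emph{block} is the union of a branch and the segment $\{t\be_3:|t|\le h\}$. Placing a column below a block, with its root at $-(h+1)\be_3$, and translating the union by $-h\be_3$, gives a new column. The only edges between the three pieces join the segment to the two roots. Put $f(y)=1/(x-y)$ and $t_b(y)=y+b$. If the branch has value $b$, then by (\ref{rec}) the Green function of the column is transformed by
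\[
F_b:=f^{h+1}\,t_b\,f^h\in\mathrm{PSL}_2(\R).
\]
A block on its own has value $F_b(0)$. Let $\cS$ be the semigroup generated by the maps $F_b$, $b\in\mathcal B$.

We check that $\cS$ is dense in $\mathrm{PSL}_2(\R)$. The point $f^{2h+1}(\infty)=f^{2h}(0)$ is the Green function of a path, so it is finite. Hence $f^{2h+1}=t_\alpha\,\omega\,t_\beta$, where $\omega(y)=-\gamma/y$, for some $\alpha,\beta\in\R$ and $\gamma>0$. Therefore
\[
F_bF_{b'}F_{b''}=f^{h+1}\;t_{b+\alpha}\;(\omega\,t_{b'+\alpha+\beta}\,\omega)\;t_{b''+\beta}\;f^h.
\]
As $b,b',b''$ range over $\R$, the three middle factors are arbitrary upper, lower and upper unipotent matrices. Their products cover all matrices of determinant one with non-zero lower left entry. Since $\mathcal B$ is dense, so is $\cS$.

Give the circle $\R\cup\{\infty\}$ the metric $dy/(1+y^2)$. By density, each point has a neighbourhood on which some $F^{-1}$, $F\in\cS$, has derivative greater than $2$. By compactness, there are $\delta>0$ and a finite set $\cS_0\subset\cS$ such that every arc shorter than $\delta$ has its length at least doubled by some $F^{-1}$, $F\in\cS_0$. After enlarging $\cS_0$, we may also assume that every arc of length at least $\delta$ contains a point $F(0)$, $F\in\cS_0$. Consequently, $[\theta-\varepsilon,\theta+\varepsilon]$ contains the image of $0$ under a product of $O(\log(1/\varepsilon))$ elements of $\cS_0$. These elements involve only finitely many blocks, which do not depend on $\theta$ or $\varepsilon$. This bounds both the width and the size.
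\end{proof}

\section*{Step 2: local graphs fit into the lattice}

What matters here is that the length of the wires does not depend on the size of the graph or of the columns.

\begin{prop}\label{pr:embed}
Given positive integers $c$ and $w$, the following holds for all sufficiently large even $\ell$. Take any finite $c$-local $4$-regular graph, replace its edges by wires, and join some of its original vertices to the roots of disjoint columns of width at most $w$, one for each vertex. The result is isomorphic to an induced subgraph of $\Z^d$.
\end{prop}

\begin{proof}
We call the third coordinate the height, and draw the wires in $\Z^3\subset\Z^d$ at non-negative heights. Distances are graph distances, and ``bounded'' means bounded in terms of $c$ and $w$. Number each fibre of $\pi=(\pi_1,\pi_2)$ by distinct integers $\iota(v)\in[0,c)$, and place the vertex $v$ at height $0$ at the point
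\[
p_v=(4w+28)\,\big(c\pi_1(v)+\iota(v),\ \pi_2(v)\big).
\]
If $v$ carries a column, put its root at $p_v-\be_3$. Distinct columns are then non-adjacent, and the only edge from a column to the half-space of non-negative heights joins its root to $p_v$.

Assign the four edges at $v$ to the four directions $\be\in\{\pm\be_1,\pm\be_2\}$. In each direction, draw the arm from $p_v$ to the \emph{tip} $p_v+8\be$, and call $p_v+12\be$ the \emph{twin} of that tip. All tips and twins are distinct points of $(4\Z)^2$.

Let $e$ be an edge with tips $q,q'$, and let $q''$ be the twin of $q'$. Let $\gamma_e$ be a shortest path in $\Z^2$ from $q$ to $q''$ among those that stay at distance at least $2$ from all other points of $(4\Z)^2$. Such paths exist with bounded length: one can travel along the lines on which a coordinate is $2$ modulo $4$. The path $\gamma_e$ is induced by minimality, and its length $|\gamma_e|$ is even. It comes within distance $1$ of boundedly many other such paths. By greedy colouring, we can therefore choose bounded even heights $h_e\ge2$ that differ for any two edges whose paths come within distance $1$. Put
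\[
k_e=(\ell-20-|\gamma_e|)/2.
\]
For large $\ell$, every $k_e$ exceeds every $h_{e'}$ by at least $2$.

The wire for $e$ follows the arm to $q$, climbs to height $h_e$, follows $\gamma_e$ at that height, climbs above $q''$ to height $k_e$, takes four steps to the point above $q'$, descends to height $0$, and follows the other arm. Its length is $20+|\gamma_e|+2k_e=\ell$.

It remains to exclude unwanted intersections and adjacencies. Height $0$ contains only the arms, and those at distinct vertices are far apart. Height $1$ contains only points above tips. Vertical segments lie above distinct points of $(4\Z)^2$. A horizontal piece at positive height is at distance at least $2$ from all vertical segments other than the two that it joins. Two lifted paths $\gamma_e$ are at distance at least $2$ by the choice of the heights. Finally, the four-step pieces lie at least two units above all these paths, and at distance at least $4$ from each other.
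\end{proof}

We now fix $w$ as in Proposition \ref{pr:tune}, put $c=96(n+1)$, and fix an $\ell$ that satisfies both Proposition \ref{pr:embed} and Lemma \ref{lm:length}. This fixes $\mu,\kappa,\xi,\cO$ and the $\zeta_i$. From here on, $L$ is a large integer,
\[
N=L^2,
\]
and implied constants may depend on all the data just fixed, but not on $L$.

\section*{Step 3: networks realize a fine lattice of resolvents}

\begin{prop}\label{pr:network}
There is a constant $B>0$ such that the following holds for all large $L$. Let $Y=(Y_{ab})_{0\le a,b\le n}$ be a symmetric matrix over $\cO$ with
\begin{equation}\label{window}
|\sigma_iY_{ab}|\le\zeta_i^{N-BL}\qquad\text{for all }i,a,b.
\end{equation}
Then there are a $12(n+1)$-local network $H$, with $\mu-H$ invertible, and distinct vertices $o_0,\dots,o_n$ such that
\begin{equation}\label{green}
\big((\mu-H)^{-1}(o_a,o_b)\big)_{a,b}=\frac{T_NI+Y}{D}.
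\end{equation}
\end{prop}

\begin{proof}
Let $M$ be the least power of $2$ with $M\ge n(n+1)^2L$. Let $s$ be the least positive integer with $2^{s-1}\ge e^{CL}$, where $C$ comes from Lemma \ref{lm:digits}. Put $h=M+2s$. All three numbers are $O(L)$, so we can fix an even integer $B$ such that, for large $L$,
\[
BL/2>h\qquad\text{and}\qquad\zeta_i^{BL/2}\ge2^sM\quad(1\le i\le n).
\]
Apply Lemma \ref{lm:digits} with $m=L-B/2$ to the numbers $2^sMY_{ab}$ for $a<b$, and $2^{s-1}MY_{aa}$. This produces at most $M$ terms in all. Adding zero terms if necessary, we obtain
\begin{equation}\label{expansion}
Y=\sum_{k=1}^M\frac{p_k}{2^{s+1}M}\,T_{j_k}\,\big(E^{a_kb_k}+E^{b_ka_k}\big),
\end{equation}
where the $E^{ab}$ are the elementary matrices, the $p_k$ are integers with $|p_k|\le2^{s-1}$, and $0\le j_k\le mL<N-h$. Lemma \ref{lm:circuit} provides layers $U_1,\dots,U_h$ such that the unit vector $u=U_h\cdots U_1\delta_1$ satisfies $u_{6k-5}u_{6k-4}=p_k/(2^{s+1}M)$.

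We encode the exponents $j_k$ in a disjoint union $\cC$ of cycles of length $4N$. It has marked vertices labelled $(a,r)$, for $0\le a\le n$ and $1\le r\le6M$. For each $k$, one cycle carries the two marks $(a_k,6k-5)$ and $(b_k,6k-4)$, at distance $2(N-j_k)>2h$ from each other. Every other mark has a cycle to itself. Consider the unit vectors
\[
\chi_a=\sum_ru_r\,\delta_{(a,r)}\qquad(0\le a\le n).
\]
By (\ref{cycle}), the matrix $(\mu-\sqrt2A_\cC)^{-1}$ has diagonal entries $T_N/D$. Its entry between the two marks of the $k$th doubly marked cycle is $T_{j_k}/D$, and its entries between different cycles vanish. So (\ref{expansion}) gives
\begin{equation}\label{spread}
\big(\langle\chi_a,(\mu-\sqrt2A_\cC)^{-1}\chi_b\rangle\big)_{a,b}=\frac{T_NI+Y}{D}.
\end{equation}

It remains to turn each $\chi_a$ into a single vertex. We change basis one layer at a time along the cycles, as in Feynman's clock construction \cite{feynman}. Orient the cycles, and for $|t|\le h$ let $(a,r,t)$ be the vertex $t$ steps after the mark $(a,r)$. These vertices are distinct. For fixed $a$ and $t$, they form a \emph{slice} indexed by $r$. Let $\mathbf Q$ be the orthogonal matrix that acts on this slice as
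\[
Q_{|t|}:=U_h\cdots U_{|t|+1}\qquad(Q_h=I),
\]
and as the identity outside the slices. Put
\[
H=\sqrt2\,\mathbf Q^{\mathsf T}A_\cC\,\mathbf Q,\qquad o_a=(a,1,0).
\]
Then $\mathbf Q\delta_{o_a}=\chi_a$, so (\ref{green}) follows from (\ref{spread}).

For $1\le t\le h$, the block of $A_\cC$ between the slices $(a,\pm t)$ and $(a,\pm(t-1))$ is the identity. The corresponding block of $H$ is thus $\sqrt2\,Q_t^{\mathsf T}Q_{t-1}=\sqrt2\,U_t$. Apart from these blocks and their transposes, $H$ agrees with $\sqrt2A_\cC$. Hence $H$ has zero diagonal and entries in $\{0,\pm1,\pm\sqrt2\}$. Each row consists of two parts, one for each direction along the cycles, and each part has squared norm $2$. So $H$ is a network.

Finally, if $v$ lies on a cycle with a mark $(a,r)$, put
\[
\pi(v)=\big(\lceil r/6\rceil,\ \text{distance in $\cC$ from $v$ to the nearest mark}\big).
\]
This is well defined, since two marks on one cycle have the same $\lceil r/6\rceil$. Each value of $\lceil r/6\rceil$ belongs to $6(n+1)$ marks, so the fibres have size at most $12(n+1)$. Neighbours in $\cC$ have images at distance at most $1$. Moreover $\pi(a,r,t)=(\lceil r/6\rceil,|t|)$, and a layer only connects indices with $|r-r'|\le6$. So $H$ is $12(n+1)$-local.
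\end{proof}

\section*{Step 4: an approximate eigenvector can be made exact}

For columns $S_1,\dots,S_n$, put
\[
\beta_0=0,\qquad\beta_a=\frac1{\kappa\,g_{S_a}(\lambda)}=\frac{\Phi_{S_a}(\lambda)}{\kappa\,\Phi_{S_a\setminus o}(\lambda)}\quad(1\le a\le n).
\]
Since $P_{\ell-1}$ and $g_{S_a}$ are odd, we have $\beta_a\in K$ and $\sigma_i\beta_a=1/\big(P_{\ell-1}(x_i)g_{S_a}(x_i)\big)$. By Proposition \ref{pr:tune}, we can choose each $S_i$ of width at most $w$, with $O(L)$ vertices, so that
\[
|\tau_i\,\sigma_i\beta_i-1|\le\zeta_i^{-2BL}.
\]
Let $\Delta$ be the diagonal matrix with entries $\Delta_a=D\beta_a-T_N$, $0\le a\le n$. By (\ref{tau}),
\begin{equation}\label{small}
|\sigma_i\Delta_i|=\big|(\zeta_i^N-\zeta_i^{-N})(\tau_i\sigma_i\beta_i-1)-2\zeta_i^{-N}\big|\le3\zeta_i^{N-2BL}.
\end{equation}
A crude bound will do for the other entries. We have $|\Phi_S(x)|\le(4d)^{|S|}$ for $S\subset\Z^d$ and $|x|<2d$. So Lemma \ref{lm:basic} provides a positive integer $q\le e^{O(L)}$ such that
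\begin{equation}\label{crude}
q\Delta_a\in\cO\qquad\text{and}\qquad|\sigma_i\Delta_a|\le e^{O(L)}\zeta_i^N\qquad\text{for all }i,a.
\end{equation}

We next choose a vector $v\in\cO^{n+1}$ whose $i$th conjugate is concentrated on the $i$th coordinate. Let $X=e^{C'L}$, with $C'$ a large constant. Put $v_0=1$. For $1\le a\le n$, use Lemma \ref{lm:basic}(a) to choose $v_a\in q\cO$ such that
\[
\sigma_iv=qX\,\delta_i+O(q)\qquad(1\le i\le n),
\]
where the implied constant does not depend on $X$. Then $\Delta v\in\cO^{n+1}$, by (\ref{crude}) and because $\Delta_0=-T_N\in\cO$. By (\ref{small}) and (\ref{crude}),
\[
\|\sigma_i(\Delta v)\|\le3qX\zeta_i^{N-2BL}+q\,e^{O(L)}\zeta_i^N.
\]
Fix $C'$ so large that the right-hand side is at most $5\zeta_i^{N-2BL}\|\sigma_iv\|$ for all $i$ and all large $L$. Then there is a real symmetric matrix $Z_i$, namely a suitable multiple of a reflection, such that
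\[
Z_i\,\sigma_iv=\sigma_i(\Delta v)\qquad\text{and}\qquad\|Z_i\|\le5\zeta_i^{N-2BL}.
\]

We round these $n$ matrices to a single symmetric matrix $Y$ over $\cO$. For $1\le a\le b\le n$, Lemma \ref{lm:basic}(a) gives $Y_{ab}=Y_{ba}\in\cO$ with $\sigma_iY_{ab}=(Z_i)_{ab}+O(1)$ for all $i$. Then define
\[
Y_{a0}=Y_{0a}=\Delta_av_a-\sum_{b=1}^nY_{ab}v_b\quad(1\le a\le n),\qquad
Y_{00}=\Delta_0-\sum_{b=1}^nY_{0b}v_b.
\]
These entries lie in $\cO$, and since $v_0=1$ we have exactly
\begin{equation}\label{exact}
Yv=\Delta v.
\end{equation}
The symmetric matrix $\sigma_iY-Z_i$ annihilates $\sigma_iv$, and its entries with $a,b\ge1$ are $O(1)$. Its entries $(a,0)$ with $a\ge1$ are therefore $O(\|\sigma_iv\|)$, and its entry $(0,0)$ is $O(\|\sigma_iv\|^2)$. As $\|\sigma_iv\|\le e^{O(L)}$ and $N=L^2$, we conclude that for large $L$,
\[
|\sigma_iY_{ab}|\le5\zeta_i^{N-2BL}+e^{O(L)}\le\zeta_i^{N-BL}.
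\]
Thus $Y$ satisfies (\ref{window}).

Let $H$ and $o_0,\dots,o_n$ be given by Proposition \ref{pr:network}, and put
\[
\psi=(\mu-H)^{-1}\sum_{a=0}^nv_a\,\delta_{o_a}\neq0.
\]
By (\ref{green}) and (\ref{exact}),
\[
\psi(o_a)=\frac{(T_N+\Delta_a)v_a}{D}=\beta_av_a\qquad(0\le a\le n).
\]
Hence $\psi(o_0)=0$, and $\big((\mu-H)\psi\big)(o_a)=v_a=\kappa\,g_{S_a}(\lambda)\psi(o_a)$ for $a\ge1$. So $\psi$ satisfies (\ref{goal}), and $\lambda$ is an eigenvalue of the graph $G$ built from $H$ and $S_1,\dots,S_n$. The graph $\Gamma(H)$ is $96(n+1)$-local and the columns have width at most $w$. By Proposition \ref{pr:embed}, and because deleting vertices preserves induced subgraphs, $G$ is isomorphic to a finite subset of $\Z^d$. This contradicts (\ref{hyp}) and proves Theorem \ref{th}. \qed

\end{document}
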